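\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bfE}{{\mathbf E}}
\newcommand{\bfF}{{\mathbf F}}
\newcommand{\bfR}{{\mathbf R}}
\newcommand{\bfS}{{\mathbf S}}
\newcommand{\calv}{{\mathcal V}}
\newcommand{\uE}{\underline{E}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\colim}{\operatorname*{colim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Equivariant Stable Cohomotopy and Vector Bundles\\ for Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

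\begin{abstract}
L\"uck defined equivariant stable cohomotopy of finite proper $G$-$CW$-complexes by means of finite-dimensional $G$-vector bundles, and proved that it is a multiplicative equivariant cohomology theory when $G$ is discrete. We determine all locally compact groups for which his theorem holds. For a compactly generated Lie group it holds if and only if $\pi_0(G)$ acts on $\pi_1(G)\otimes\bbQ$ through a finite group and the first $k$-invariant of $BG$ vanishes rationally. In general it holds if and only if every compactly generated open subgroup is an inverse limit of Lie groups of this kind. The same condition decides when vector bundles compute the cohomology theories represented by orthogonal $G$-spectra, and when they compute the equivariant $K$-theory of proper cocompact actions.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

For a compact Lie group, equivariant stable cohomotopy is obtained by stabilizing with representations. A non-compact group $G$ may have too few of them. L\"uck~\cite{L1} therefore stabilizes with $G$-vector bundles $\xi$ over a finite proper $G$-$CW$-complex $X$, and defines $\pi^n_G(X)$ by fiberwise maps
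$$S^{\xi\oplus\underline{\bbR}^k}\to S^{\xi\oplus\underline{\bbR}^{k+n}}.$$
His main result~\cite[Theorem~6.5]{L1} says that for discrete groups this is an equivariant cohomology theory with multiplicative structure and with the expected coefficients. The definition makes sense for every locally compact group. In this article we find the exact range of validity of the theorem. The identity component of a group $G$ is denoted by $G^0$.

\begin{definition}[Rationally split and admissible groups]\label{def:admissible}
A compactly generated Lie group $G$ is \emph{rationally split} if it has an open subgroup $G_1$ of finite index for which the restriction map
$$H^2(BG_1;\bbQ)\to H^2(BG^0;\bbQ)$$
is surjective.

A locally compact group $G$ is \emph{admissible} if, for every compactly generated open subgroup $G'$, every neighborhood of $1$ contains a compact normal subgroup $M$ of $G'$ such that $G'/M$ is a rationally split Lie group.
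\end{definition}

Remark~\ref{rem:kinv} translates the first condition into the one stated in the abstract. Our main result is

\medskip\noindent
{\bf Theorem~\ref{the:main}.} \emph{For a locally compact group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is admissible;
\item $\pi^*_G$ is a $G$-cohomology theory with multiplicative structure on finite proper $G$-$CW$-pairs;
\item $\pi^1_G$ satisfies excision on finite proper $G$-$CW$-pairs.
\end{enumerate}
On the class of admissible groups these theories carry an induction structure, and so form an equivariant cohomology theory with multiplicative structure. For every compact subgroup $H\subseteq G$ the graded rings $\pi^*_G(G/H)$ and $\pi^*_H$ are isomorphic.}
\medskip

The next table shows what the condition amounts to in some classes of groups. Details are given in Section~\ref{sec:examples}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
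\begin{tabular}{||p{54mm}|p{56mm}||}
\hline\hline
class of groups & admissible\\
\hline\hline
discrete groups & always\\
\hline
closed subgroups of almost connected groups & always\\
\hline
Lie groups with no circle in the center of $G^0$, and arbitrary $\pi_0(G)$ & always\\
\hline
compactly generated Lie groups & if and only if rationally split\\
\hline
totally disconnected groups & if and only if all compactly generated open subgroups are prodiscrete\\
\hline\hline
\end{tabular}
\end{center}

The heart of the matter is whether there are enough $G$-vector bundles to detect all elements of all isotropy groups. This was proved for almost connected groups by Phillips~\cite{Ph}, for discrete groups by L\"uck and Oliver~\cite{LO}, and for prodiscrete groups by Sauer~\cite{Sa}. These authors also found groups for which it fails. Emerson and Meyer~\cite{EM1} and Cantarero~\cite{Ca} take the existence of enough vector bundles as a hypothesis and derive its consequences for $K$-theory. Jelenc and Mr\v{c}un~\cite{JM,Mr} give a necessary condition in terms of monodromy. Pardon~\cite{Pa} proves existence for orbispaces, where the isotropy groups are finite, and suggests in \cite[Remark~1.7]{Pa} that for compact Lie isotropy the question should be a cohomological one. Our Theorem~\ref{the:lc} says that a locally compact group has enough vector bundles if and only if it is admissible. Its proof is a reduction to Pardon's theorem. The criterion concerns all proper cocompact actions of a given group; we do not treat individual orbispaces with compact Lie isotropy.

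For arbitrary Lie groups, equivariant stable cohomotopy has been constructed by other means: analytically by B\'arcenas~\cite{Ba}, and with orthogonal $G$-spectra by Degrijse, Hausmann, L\"uck, Patchkoria and Schwede~\cite{DHLPS}. The latter authors show for discrete groups that the theories represented by spectra can be described by vector bundles. We prove that such a description holds precisely for the admissible Lie groups (Theorem~\ref{the:represented}). Likewise, among second countable groups, the admissible ones are precisely those for which vector bundles compute the equivariant $K$-theory of all proper cocompact actions (Theorem~\ref{the:K}).

Here is a list of the sections.

\medskip
\begin{tabular}{ll}
\ref{sec:review}. & Review of Equivariant Vector Bundles for Proper Actions\\
\ref{sec:lie}. & Enough Vector Bundles for Lie Groups\\
\ref{sec:lc}. & Enough Vector Bundles for Locally Compact Groups\\
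\ref{sec:cohomotopy}. & Equivariant Stable Cohomotopy for Locally Compact Groups\\
\ref{sec:examples}. & Some Examples\\
 & References
\end{tabular}

\section{Review of Equivariant Vector Bundles for Proper Actions}
\label{sec:review}

This section fixes notation and collects known facts in the form needed later.

\subsection{Conventions and Basic Facts}

Groups are locally compact and Hausdorff, subgroups are closed, and homomorphisms are continuous. A Lie group may have any number of components. It is compactly generated if and only if its component group is finitely generated. Representations and vector bundles are finite-dimensional, and real unless stated otherwise.

A \emph{proper cocompact $G$-space} is a locally compact Hausdorff space with a proper $G$-action and compact quotient. Finite proper $G$-$CW$-complexes, which are built from finitely many cells $G/H\times D^m$ with $H$ compact, are examples. As usual, $\uE G$ is a proper $G$-$CW$-complex whose $H$-fixed point sets are weakly contractible for all compact $H$. Every proper $G$-$CW$-complex admits a $G$-map to it, see~\cite{L2}.

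For a $G$-vector bundle $\xi$ over $X$ and $x\in X$, let $\ker(\xi_x)\subseteq G_x$ be the kernel of the representation of the isotropy group $G_x$ on the fiber $\xi_x$. We use the following standard facts.

\begin{itemize}
\item[(B1)] Over a proper cocompact $G$-space $X$, homomorphisms of $G$-vector bundles extend from closed invariant subspaces, and invariant metrics exist. Every $G$-vector bundle over $X\times[0,1]$ is isomorphic to a pullback from $X$. See \cite[Section~2]{EM2}.

\item[(B2)] Let $H\subseteq G$ be compact. The $G$-vector bundles over $G/H\times D^m$ are, up to isomorphism, the bundles $(G\times_HV)\times D^m$ for $H$-representations $V$. (These are locally trivial by~\cite{Gl}, because $H$ acts on $V$ through a compact Lie group.) For any $G$-vector bundle $\xi$ over $X$, the isomorphism type of the $H$-representation $\xi_x$ is a locally constant function of $x\in X^H$.

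\item[(B3)] The representations of a compact group separate its elements. If $V$ and $W$ are representations with $\ker(V)\subseteq\ker(W)$, then $W$ embeds in a finite sum of tensor powers of $V$.
\end{itemize}

\subsection{Enough Vector Bundles}

\begin{definition}[Enough vector bundles]
A proper cocompact $G$-space $X$ \emph{has enough $G$-vector bundles} if for every $x\in X$ the intersection of the groups $\ker(\xi_x)$, taken over all $G$-vector bundles $\xi$ over $X$, is trivial. The group $G$ \emph{has enough vector bundles} if this holds for every finite proper $G$-$CW$-complex.
\end{definition}

Assertion (ii) of the next lemma contains the property that is established for discrete groups in \cite[Lemma~3.7]{LO} and used in~\cite{L1}.

\begin{lemma}\label{lem:summand}
Suppose that $X$ has enough $G$-vector bundles.
\begin{enumerate}
\item For every $x\in X$ and every neighborhood $U$ of $1\in G$ there is a $G$-vector bundle $\xi$ over $X$ with $\ker(\xi_x)\subseteq U$;
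\item Let $f\colon Y\to X$ be a $G$-map from a proper cocompact $G$-space. Then $Y$ has enough $G$-vector bundles, and every $G$-vector bundle $\eta$ over $Y$ is a direct summand of $f^*\xi$ for some $G$-vector bundle $\xi$ over $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $G_x$ is compact, a finite intersection of groups $\ker(\xi_x)$ lies in the interior of $U$. Take the sum of the corresponding bundles.

(ii) The first claim follows from $G_y\subseteq G_{f(y)}$. Fix $y\in Y$. Since $GL(\eta_y)$ has no small subgroups, all subgroups of $G_y$ lying in a suitable neighborhood of $1$ are contained in $\ker(\eta_y)$. By (i) and (B3) there is a $\xi$ such that $\eta_y$ embeds in $(f^*\xi)_y$. This gives an embedding over the closed orbit $Gy\cong G/G_y$. By (B1) it extends to a homomorphism $\eta\to f^*\xi$, which is injective over an invariant open neighborhood of $y$. Finitely many such neighborhoods cover $Y$. The sum of the corresponding homomorphisms is injective everywhere, and an invariant metric provides a complement.
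\end{proof}

\begin{lemma}\label{lem:permanence}
\begin{enumerate}
\item If $G$ has enough vector bundles, then so do all subgroups of $G$ and all quotients of $G$ by compact normal subgroups;
\item Let $G_1\subseteq G$ be open of finite index. If a proper cocompact $G$-space $X$ has enough $G_1$-vector bundles, then it has enough $G$-vector bundles.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For a subgroup $G'$ and a finite proper $G'$-$CW$-complex $X$, restrict bundles from $G\times_{G'}X$ to $X$. If $M$ is compact and normal, a finite proper $G/M$-$CW$-complex $X$ is also a finite proper $G$-$CW$-complex. Lemma~\ref{lem:summand}~(ii), applied to an orbit, shows that every representation of $G_x/M$ is contained in some $\xi_x$. It is then contained in the fiber of the $G/M$-vector bundle $\xi^M$. Now use (B3).

(ii) A $G_1$-vector bundle $\xi$ over $X$ yields the $G$-vector bundle $G\times_{G_1}\xi$, which we push forward along the finite covering $G\times_{G_1}X\to X$. The fiber of the result over $x$ is $\bigoplus_{gG_1\in G/G_1}\xi_{g^{-1}x}$. If $\xi_x\neq0$, the kernel of this representation lies in $G_1$, and hence in $\ker(\xi_x)$.
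\end{proof}

\subsection{Two Sources of Vector Bundles}

\begin{theorem}[Pardon]\label{the:pardon}
Let $G$ be a Lie group and $X$ a proper cocompact $G$-space with finite isotropy groups. Then there is a complex $G$-vector bundle over $X$ whose fiber over each $x$ is a non-zero multiple of the regular representation of $G_x$.
\end{theorem}

This is a special case of \cite[Theorem~1.1]{Pa}. That theorem provides such a bundle on every topological stack which has proper diagonal, is locally the quotient of a space by a finite group, has isotropy groups of bounded order, and has a coarse space on which every open cover admits a locally finite refinement with finite-dimensional nerve. The stack $[X/G]$ satisfies these hypotheses by properness, the slice theorem~\cite{Pal} and the compactness of $G\backslash X$.

Write $X_{hG}=EG\times_GX$. For compact Lie groups the following lemma is contained in~\cite{LMS}.

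\begin{lemma}\label{lem:line}
Let $G$ be a Lie group and $X$ a finite proper $G$-$CW$-complex. Every $c\in H^2(X_{hG};\bbZ)$ is the equivariant first Chern class of a complex $G$-line bundle over $X$.
\end{lemma}
\begin{proof}
For a compact Lie group $H$ we have $H^1(BH;\bbZ)=0$, and $c_1$ identifies $\hom(H,S^1)$ with $H^2(BH;\bbZ)$. This settles the case $\dim X=0$. Otherwise let $X$ be obtained from $X'$ by attaching $G/H\times D^m$, $m\ge1$, along a map $q$. By induction on the number of cells, $c|_{X'}=c_1(\lambda')$ for some $\lambda'$. The pullback of $c$ to the cell is the class of a character $\chi$ of $H$. The $H$-line bundle $q^*\lambda'\otimes\chi^{-1}$ over the trivial $H$-space $S^{m-1}$ has vanishing equivariant Chern class. Hence $H$ acts trivially on it, and the underlying line bundle is trivial. So we can glue $\lambda'$ to $(G\times_H\chi)\times D^m$ and obtain a $G$-line bundle $\lambda$ over $X$.

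The difference $c-c_1(\lambda)$ comes from $H^2(X_{hG},X'_{hG};\bbZ)\cong H^{2-m}(BH;\bbZ)$. This group vanishes unless $m=2$. For $m=2$ it is the image of $H^2(G\backslash X,G\backslash X';\bbZ)$, and we correct $\lambda$ by a line bundle pulled back from $G\backslash X$.
\end{proof}

\section{Enough Vector Bundles for Lie Groups}
\label{sec:lie}

The goal of this section is

\begin{theorem}[Enough vector bundles for Lie groups]\label{the:lie}
For a compactly generated Lie group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ has enough vector bundles;
\item For every finite proper $G$-$CW$-complex $X$ and every $x\in X$ there is a $G$-vector bundle $\xi$ over $X$ such that $\ker(\xi_x)$ is finite;
\item $G$ is rationally split.
\end{enumerate}
\end{theorem}

The implication (i) $\Rightarrow$ (ii) follows from Lemma~\ref{lem:summand}~(i), since $G$ has no small subgroups.

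\subsection{The Normalizer of a Maximal Compact Subgroup}

We recall the structure theory of a Lie group $L$ with finitely many components, see \cite[Chapter~XV]{Ho}, \cite{Ab} and \cite[Section~4]{L2}. Every compact subgroup lies in a maximal one, and the maximal compact subgroups are conjugate. If $K'$ is one of them, then $K'\to L$ is a homotopy equivalence, $K'\cap L^0$ is maximal compact in $L^0$, and $L/K'$ is $K'$-homeomorphic to a representation of $K'$. The space $L/K'$ is a model for $\uE L$.

Let $G$ be a compactly generated Lie group. Fix a maximal compact subgroup $K$ of $G^0$. It is connected. Let $Z$ be its center, and put
$$N=N_GK,\qquad C=C_GK,\qquad Q=N/K.$$

\begin{lemma}\label{lem:normalizer}
\begin{enumerate}
\item $G=G^0N$ and $N\cap G^0=N^0$. In particular $\pi_0(Q)\cong\pi_0(G)$;
\item Every compact subgroup of $Q$ is finite;
\item $G\times_N\uE Q$ is a model for $\uE G$;
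\item If $N$ acts on $Z^0$ through a finite group, then $KC$ is an open subgroup of finite index in $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $g\in G$ the group $gKg^{-1}$ is maximal compact in $G^0$, hence conjugate to $K$ in $G^0$. This gives $G=G^0N$. The space $(N\cap G^0)/K=(G^0/K)^K$ is homeomorphic to a vector space, so $N\cap G^0$ is connected.

(ii) If $L\supseteq K$ is a compact subgroup of $N$, then $K\subseteq L^0\subseteq G^0$. Hence $L^0=K$.

(iii) Let $H\subseteq G$ be compact. The open subgroup $G'=G^0H$ has finitely many components. Choose a maximal compact subgroup $K'$ of $G'$ containing $H$. After conjugating $H$ and $K'$ by an element of $G^0$, we have $K'\cap G^0=K$. Then $K'$ is a maximal compact subgroup of $N'=N\cap G'$. The group $N'$ is open in $N$ and has finitely many components by (i). The $N'$-space $\uE Q$ is a proper $N'$-$CW$-complex in which all compact subgroups have weakly contractible fixed point sets. Hence it is $N'$-homotopy equivalent to $N'/K'$. By (i) we have $G'/N'=G/N$, and so, as $G'$-spaces,
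$$G\times_N\uE Q\;\cong\;G'\times_{N'}\uE Q\;\simeq\;G'/K'.$$
The $H$-fixed point set of $G'/K'$ is contractible.

(iv) The compact semisimple group $[K,K]$ has finite outer automorphism group. So a subgroup of finite index in $N$ acts trivially on $Z^0$ and by inner automorphisms on $[K,K]$. As $K=Z^0[K,K]$, this subgroup lies in $KC$. Since $KC$ is closed and of finite index, it is open.
\end{proof}

The first Chern class and restriction of characters give $N$-equivariant identifications
$$H^2(BK;\bbQ)\;\cong\;\hom(K,S^1)\otimes\bbQ\;\cong\;\hom(Z^0,S^1)\otimes\bbQ,$$
which are used in both of the following subsections.

\subsection{The Construction of Vector Bundles}

We prove (iii) $\Rightarrow$ (i). By Lemma~\ref{lem:permanence}~(ii) we may replace $G$ by an open subgroup of finite index, and so assume that $H^2(BG;\bbQ)\to H^2(BK;\bbQ)$ is surjective. Inner automorphisms act trivially on $H^2(BG;\bbQ)$. Therefore $N$ acts trivially on $H^2(BK;\bbQ)$, and hence on $Z^0$. By Lemma~\ref{lem:normalizer}~(iv), $KC$ is open of finite index in $N$.

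By Lemma~\ref{lem:normalizer}~(iii), every finite proper $G$-$CW$-complex maps to $G\times_NY$ for some finite $Q$-subcomplex $Y\subseteq\uE Q$. An $N$-vector bundle over $Y$ induces a $G$-vector bundle over $G\times_NY$ with the same isotropy representations. In view of Lemmas~\ref{lem:summand}~(ii) and~\ref{lem:permanence}~(ii), it suffices to prove the next lemma.

\begin{lemma}
The space $Y$ has enough $KC$-vector bundles.
\end{lemma}
\begin{proof}
The group $K$ acts trivially on $Y$. By Lemma~\ref{lem:normalizer}~(ii), Theorem~\ref{the:pardon} applies to the $Q$-space $Y$. It gives a $KC$-vector bundle all of whose isotropy representations have kernel $K$. It remains to detect the elements of $K$. For every irreducible complex $K$-representation $V$ we shall construct a $KC$-vector bundle whose fibers are, as $K$-representations, non-zero multiples of $V$.

We first pass to a torus bundle on which $C$ acts with finite isotropy groups. Let $\chi_1,\dots,\chi_r$ be a basis of $\hom(K,S^1)$. Extend the classes $c_1(\chi_i)$ to $H^2(BG;\bbQ)$ and pull them back to $Y_{hN}$. The integral homology groups of $Y_{hN}$ are finitely generated, because this holds for classifying spaces of compact Lie groups and $Y$ has finitely many equivariant cells. So for some $m\ge1$ the $m$-th multiples of our classes are integral. Lemma~\ref{lem:line} gives $N$-line bundles $\lambda_1,\dots,\lambda_r$ over $Y$ realizing them. Since $\hom(K,S^1)$ is torsionfree, $K$ acts on each fiber of $\lambda_i$ by $\chi_i^m$.

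Let $P\to Y$ be the fiber product of the unit circle bundles of the $\lambda_i$. It is an $N$-equivariant principal bundle for the torus $T^r$. The group $Z=K\cap C$ acts on it through
$$\psi=(\chi_1^m,\dots,\chi_r^m)\colon Z\to T^r.$$
The map $Z\to K/[K,K]$ is surjective with finite kernel. Hence $\psi$ is surjective with finite kernel $F$. The action of $C$ on $Y$ is proper and cocompact, and so is its action on $P$. If $p\in P$ lies over $y$, then $C_p\cap Z=F$ and $C_p/F$ embeds in the finite group $Q_y$. Thus Theorem~\ref{the:pardon} applies to the $C$-space $P$. Let $\zeta$ be the complex $C$-vector bundle it provides.

Next we descend to $Y$. Let $\omega\colon Z\to S^1$ be the central character of $V$. The group $F$ is central in $C$ and acts trivially on $P$. Hence the part $\zeta_\omega$ of $\zeta$ on which $F$ acts by $\omega|_F$ is a $C$-subbundle. Its fibers are non-zero, since the regular representation of $C_p$ contains every character of $F$. Define a new action of $Z$ on $\zeta_\omega$ by
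$$z*v=\omega(z)^{-1}\cdot zv.$$
It commutes with the action of $C$, factors through $Z/F\cong T^r$, and covers the principal action of $T^r$ on $P$. Therefore $\beta=\zeta_\omega/T^r$ is a complex $C$-vector bundle over $Y$ with non-zero fibers. Because $zv=\omega(z)\cdot(z*v)$, the subgroup $Z\subseteq C$ acts on $\beta$ by the character $\omega$.

The group $K\times C$ acts on the bundle $V\otimes\beta$ over $Y$, and the elements $(z,z^{-1})$ with $z\in Z$ act trivially. The quotient of $K\times C$ by these elements is the Lie group $KC$. So $V\otimes\beta$ is a $KC$-vector bundle with the required fibers.
\end{proof}

\subsection{The Cohomological Obstruction}

We prove (ii) $\Rightarrow$ (iii). Choose a $CW$-model for $BQ$ with a single vertex, let $EQ$ be the corresponding contractible free $Q$-$CW$-complex, and let $y_0\in EQ$ lie over the vertex. Since $\pi_1(BQ)\cong\pi_0(G)$ is finitely generated, it is generated by finitely many $1$-cells. Let $Y_0\subseteq EQ$ be the preimage of the subcomplex formed by these and the vertex. Every $Q$-subcomplex containing $Y_0$ is connected.

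Let $Y\supseteq Y_0$ be any finite $Q$-subcomplex. Apply (ii) to $G\times_NY$ and the point $[1,y_0]$, complexify, and restrict to $Y$. We get a complex $N$-vector bundle $\xi$ over $Y$ such that $K$ acts on $\xi_{y_0}$ with finite kernel. Since $K$ acts trivially on the connected space $Y$, there is an isotypical decomposition
$$\xi=\xi_1\oplus\dots\oplus\xi_s,$$
where all fibers of $\xi_i$ are isomorphic to $V_i^{\oplus m_i}$, with $m_i\ge1$ and with $V_1,\dots,V_s$ distinct irreducible $K$-representations. Let $Z^0$ act on $V_i$ by the character $\omega_i$. The common kernel of the $\omega_i$ is finite, so they span $\hom(Z^0,S^1)\otimes\bbQ$.

For $n\in N$ the $K$-representation $\xi_{ny_0}$ is the conjugate of $\xi_{y_0}$ by $n$. Hence $N$ permutes the finite spanning set $\{\omega_1,\dots,\omega_s\}$, and so acts on $Z^0$ through a finite group. By Lemma~\ref{lem:normalizer}, the group $N_1=KC$ is open of finite index in $N$, and $G_1=G^0N_1$ is open of finite index in $G$. These groups do not depend on $Y$. The inclusion $N_1\to G_1$ is a homotopy equivalence, because it is bijective on $\pi_0$ and $K$ is maximal compact in both identity components. By duality it is enough to show that
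$$H_2(BK;\bbQ)\to H_2(BN_1;\bbQ)$$
is injective.

Let $z$ be in the kernel. The map $BK\to BN_1$ can be identified with the map $\{y_0\}_{hK}\to(EQ)_{hN_1}$. Homology has compact supports, so $z$ already maps to zero in $H_2(Y_{hN_1};\bbQ)$ for some finite $Y\supseteq Y_0$. Choose $\xi$ as above for this $Y$. As $N_1$ acts on $K$ by inner automorphisms, it preserves each $\xi_i$. Thus $\det(\xi_i)$ is an $N_1$-line bundle over $Y$, and $K$ acts on its fiber over $y_0$ by $\delta_i=\det(V_i)^{m_i}$. It follows that $c_1(\delta_i)$ extends over $Y_{hN_1}$, whence $\langle c_1(\delta_i),z\rangle=0$. The restriction of $\delta_i$ to $Z^0$ is a positive power of $\omega_i$. So the classes $c_1(\delta_i)$ span $H^2(BK;\bbQ)$, and $z=0$. Theorem~\ref{the:lie} is proved. \qed

\begin{remark}[Monodromy and $k$-invariant]\label{rem:kinv}
Consider the Serre spectral sequence of $BG^0\to BG\to B\pi_0(G)$. The fiber is simply connected and $H^2(BG^0;\bbQ)=\hom(\pi_1(G),\bbQ)$. A class $a$ in this group extends to $BG$ if and only if it is $\pi_0(G)$-invariant and $d_3(a)=0$. Up to sign, $d_3(a)$ is the image under $a$ of the rationalized first $k$-invariant
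$$k_\bbQ(G)\in H^3(\pi_0(G);\pi_1(G)\otimes\bbQ)$$
of $BG$. With coefficients in a rational vector space, restriction to a subgroup of finite index is injective. Hence $G$ is rationally split if and only if $\pi_0(G)$ acts on $\pi_1(G)\otimes\bbQ$ through a finite group and $k_\bbQ(G)=0$. Examples~\ref{exa:monodromy} and~\ref{exa:nilpotent} show that neither condition implies the other.
\end{remark}

\section{Enough Vector Bundles for Locally Compact Groups}
\label{sec:lc}

We need two results of Gleason and Yamabe, see~\cite{MZ}. Every locally compact group has an open subgroup $O$ with a compact normal subgroup $P$ such that $O/P$ is a connected Lie group. A locally compact group without small subgroups is a Lie group.

\begin{theorem}[Enough vector bundles for locally compact groups]\label{the:lc}
For a locally compact group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is admissible;
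\item Every proper cocompact $G$-space has enough $G$-vector bundles;
\item $G$ has enough vector bundles.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii). Let $X$ be a proper cocompact $G$-space, $x\in X$ and $1\ne h\in G_x$. Choose a relatively compact open neighborhood $W$ of $x$ with $GW=X$. The set $\{g\in G\mid g\overline W\cap\overline W\neq\emptyset\}$ is a compact neighborhood of $G_x$. Let $G'$ be the open subgroup it generates, and put $X'=G'W$. If $gX'$ meets $X'$, then $g\in G'$. Hence $X=G\times_{G'}X'$, the $G'$-space $X'$ is proper and cocompact, and every $G'$-vector bundle over $X'$ extends to a $G$-vector bundle over $X$.

Choose a compact normal subgroup $M$ of $G'$ with $h\notin M$ such that $L=G'/M$ is a rationally split Lie group. Then $M\backslash X'$ is a proper cocompact $L$-space. By the slice theorem~\cite{Pal}, it has a finite cover by invariant open sets which map to orbits with compact isotropy groups, and there is a subordinate invariant partition of unity. For a Lie group, such a space admits an $L$-map to $\uE L$ by \cite[Lemma~3.3]{L2}. The image lies in a finite subcomplex. By Theorem~\ref{the:lie} this subcomplex carries an $L$-vector bundle on whose fiber over the image of $x$ the element $hM$ acts non-trivially. Pull it back to $X'$ and extend it to $X$.

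(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i). By Lemma~\ref{lem:permanence}~(i), all open subgroups of $G$ and their quotients by compact normal subgroups have enough vector bundles. Because of Theorem~\ref{the:lie}, it suffices to show the following: if $G$ is compactly generated and has enough vector bundles, then every neighborhood $U$ of $1$ contains a compact normal subgroup $M$ such that $G/M$ is a Lie group.

Choose $O$ and $P$ as above. Since $O/P$ has no small subgroups, there is a neighborhood $V$ of $1$ such that every subgroup contained in $V$ lies in $P$. The group $G$ is generated by $O$ and a finite set $S=S^{-1}$. Let $X$ be the finite proper $G$-$CW$-complex with $0$-skeleton $G/P$ and with one cell
$$G/(P\cap sPs^{-1})\times[0,1]$$
for each $s\in S$, attached so that the edge belonging to the trivial coset joins $1P$ to $sP$. By Lemma~\ref{lem:summand}~(i) there is a $G$-vector bundle $\xi$ over $X$ with
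$$M:=\ker(\xi_{1P})\;\subseteq\;U\cap\bigcap_{s\in S}sVs^{-1}.$$
Note that $\ker(\xi_{gP})=gMg^{-1}$ for all $g\in G$.

For $s\in S$ we have $M\subseteq P\cap sPs^{-1}$ by the choice of $V$. So $M$ fixes the edge from $1P$ to $sP$, and by (B2) it acts trivially on $\xi_{sP}$. Thus $M\subseteq sMs^{-1}$. Since $S=S^{-1}$, the set $S$ normalizes $M$. The subspace $O/P\subseteq X$ is connected, and all its points have isotropy group $P$. By (B2) the $P$-representations $\xi_{oP}$, $o\in O$, have the same kernel. So $O$ normalizes $M$ as well, and $M$ is normal in $G$.

Finally, $P/M$ has a faithful representation and $O/P$ is a Lie group. Hence $O/M$ has no small subgroups. As $O/M$ is open in $G/M$, the latter is a Lie group.
\end{proof}

In particular, a compactly generated Lie group is admissible if and only if it is rationally split.

\section{Equivariant Stable Cohomotopy for Locally Compact Groups}
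\label{sec:cohomotopy}

The passage from enough vector bundles to the axioms of a cohomology theory follows the ideas of \cite[Section~6]{L1} and \cite[Chapter~3]{DHLPS}. We express it as a cofinality statement, as Pardon~\cite{Pa} does for $K$-theory. With a view to Theorem~\ref{the:represented}, we allow arbitrary coefficient spectra.

\subsection{The Definition of the Cohomotopy Groups}

Let $G$ be any locally compact group and $X$ a finite proper $G$-$CW$-complex. Let $\calv(X)$ be the category whose objects are the $G$-vector bundles over $X$ with invariant metric, and whose morphisms are the homotopy classes of equivariant linear isometric embeddings. Any two objects map to their sum. Given embeddings $i,j\colon\xi\to\eta$, the composites $(i,0)$ and $(j,0)$ with the inclusion $\eta\to\eta\oplus\eta$ are both homotopic to $(0,j)$, by the homotopies
\begin{equation}\label{eq:rotation}
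(\cos t\cdot i,\;\sin t\cdot j)\quad\text{and}\quad(\cos t\cdot j,\;\sin t\cdot j),\qquad 0\le t\le\pi/2.
\end{equation}
So $\calv(X)$ is filtered.

Let $\bfE$ be an orthogonal $G$-spectrum, that is, an orthogonal spectrum of compactly generated spaces with a continuous $G$-action. For $\xi\in\calv(X)$ and a subcomplex $A\subseteq X$, define an orthogonal spectrum $\bfF_\bfE(X,A;\xi)$ as follows. Its value on a Euclidean space $W$ is the space of those $G$-invariant sections of the bundle over $X$ with fibers
$$\Omega^{\xi_x}\bfE(\xi_x\oplus W)$$
which agree with the base point section over $A$. An embedding $\xi\to\eta$ induces a map $\bfF_\bfE(X,A;\xi)\to\bfF_\bfE(X,A;\eta)$, given by fiberwise suspension with the orthogonal complement and the structure maps of $\bfE$. Homotopic embeddings induce homotopic maps.

\begin{definition}[Equivariant stable cohomotopy]
For $n\in\bbZ$ put
$$\bfE^n_G[X,A]=\colim_{\xi\in\calv(X)}\pi_{-n}\bfF_\bfE(X,A;\xi).$$
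For the sphere spectrum $\bfS$ with trivial $G$-action, put $\pi^n_G(X,A)=\bfS^n_G[X,A]$.
\end{definition}

Pullback makes these groups contravariant functors of the pair. An element of $\pi^n_G(X,A)$ is represented by a fiberwise pointed $G$-map $S^{\xi\oplus\underline{\bbR}^k}\to S^{\xi\oplus\underline{\bbR}^{k+n}}$ over $X$ which is trivial over $A$. Two such maps represent the same element if and only if, after stabilization and an isomorphism of the stabilizing bundles, they are homotopic relative to $A$. The metrics play no role, by polar decomposition. So this is the definition of \cite[Subsection~6.2]{L1}.

For a compact subgroup $H$ put
$$\pi^H_k(\bfE)=\colim_V\,\pi_k\bigl((\Omega^V\bfE(V\oplus-))^H\bigr),$$
where $V$ runs through the orthogonal $H$-representations, and let $\pi^n_H=\pi^H_{-n}(\bfS)$. For a compact Lie group these are the usual equivariant stable homotopy groups. In particular $\pi^0_H$ is then the Burnside ring.

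\begin{lemma}\label{lem:fixed}
Write $\bfF=\bfF_\bfE$, and let $\xi\in\calv(X)$.
\begin{enumerate}
\item $\bfF((X,A)\times[0,1];\xi\times[0,1])=\map([0,1],\bfF(X,A;\xi))$;
\item If $X=X_1\cup_{X_0}X_2$ is obtained from a pair $(X_1,X_0)$ and a cellular map $X_0\to X_2$, and $f\colon X_1\to X$ is the canonical map, then $\bfF(X,X_2;\xi)\to\bfF(X_1,X_0;f^*\xi)$ is an isomorphism;
\item For the pair $G/H\times(D^m,S^{m-1})$ and the bundle $(G\times_HV)\times D^m$, the spectrum $\bfF$ is $\Omega^m(\Omega^V\bfE(V\oplus-))^H$. Moreover
$$\bfE^n_G[G/H\times(D^m,S^{m-1})]\cong\pi^H_{m-n}(\bfE);$$
\item The restriction $\bfF(X;\xi)\to\bfF(A;\xi|_A)$ is levelwise a Serre fibration with fiber $\bfF(X,A;\xi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Invariant sections of a pullback bundle are $G$-maps over $X$ into the total space of the original bundle. So they satisfy the exponential law and turn pushouts into pullbacks. This gives (i) and (ii). An invariant section over $G/H\times D^m$ is a map from $D^m$ to the $H$-fixed point set $B$ of the fiber. Together with (B2) this gives (iii). If $X$ arises from $A$ by attaching one cell, then the restriction map is levelwise a base change of the fibration $\map(D^m,B)\to\map(S^{m-1},B)$. Assertion (iv) follows by induction.
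\end{proof}

\subsection{The Proof of the Axioms for Admissible Groups}

We use the axioms of \cite[Section~5]{L1}, restricted to finite proper pairs. A \emph{$G$-cohomology theory} is homotopy invariant, has natural long exact sequences of pairs, turns finite disjoint unions into products, and satisfies \emph{excision}: the map of pairs $(X_1,X_0)\to(X,X_2)$ in Lemma~\ref{lem:fixed}~(ii) induces an isomorphism. A \emph{multiplicative structure} consists of natural relative cup products which are associative, unital, graded commutative and compatible with the boundary maps. An \emph{induction structure} assigns to a homomorphism $\alpha\colon G'\to G$ natural maps
$$\operatorname{ind}_\alpha\colon\pi^n_G(G\times_\alpha(X,A))\to\pi^n_{G'}(X,A).$$
They are compatible with boundary maps, products, composition and conjugation, and are bijective if $\ker(\alpha)$ acts freely on $X$.

\begin{theorem}[Equivariant stable cohomotopy for locally compact groups]\label{the:main}
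For a locally compact group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is admissible;
\item $\pi^*_G$ is a $G$-cohomology theory with multiplicative structure on finite proper $G$-$CW$-pairs;
\item $\pi^1_G$ satisfies excision on finite proper $G$-$CW$-pairs.
\end{enumerate}
On the class of admissible groups these theories carry an induction structure, and so form an equivariant cohomology theory with multiplicative structure. For every compact subgroup $H\subseteq G$ the graded rings $\pi^*_G(G/H)$ and $\pi^*_H$ are isomorphic.
\end{theorem}

The implication (ii) $\Rightarrow$ (iii) is trivial, and (iii) $\Rightarrow$ (i) is the subject of the next subsection. Here we prove the remaining assertions.

\begin{lemma}\label{lem:axioms}
If $G$ is admissible, then $\bfE^*_G[-]$ is a $G$-cohomology theory for every orthogonal $G$-spectrum $\bfE$, naturally in $\bfE$.
\end{lemma}
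\begin{proof}
Let $f\colon Y\to X$ be a $G$-map of finite proper $G$-$CW$-complexes. By Theorem~\ref{the:lc} and Lemma~\ref{lem:summand}~(ii), every object of $\calv(Y)$ maps to some $f^*\xi$. By \eqref{eq:rotation}, two parallel morphisms to $f^*\xi$ become equal in $f^*(\xi\oplus\xi)$. Thus $f^*\colon\calv(X)\to\calv(Y)$ is cofinal, and for every subcomplex $B\subseteq Y$ we have
\begin{equation}\label{eq:cofinal}
\bfE^n_G[Y,B]=\colim_{\xi\in\calv(X)}\pi_{-n}\bfF_\bfE(Y,B;f^*\xi).
\end{equation}
Taking for $f$ the projection $X\times[0,1]\to X$ and using Lemma~\ref{lem:fixed}~(i), we get homotopy invariance. Taking $X_1\to X$ and using Lemma~\ref{lem:fixed}~(ii), we get excision. Lemma~\ref{lem:fixed}~(iv) gives a long exact sequence of homotopy groups, natural in $\xi$ and in the pair $(X,A)$. Its colimit over the filtered category $\calv(X)$ is exact. By \eqref{eq:cofinal} for the inclusion $A\to X$, this colimit is the required sequence of the pair. The axiom on finite disjoint unions is immediate.
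\end{proof}

We turn to products. The fiberwise smash product of maps defines pairings of orthogonal spectra
$$\bfF_\bfS(X,A;\xi)\wedge\bfF_\bfS(X,B;\eta)\to\bfF_\bfS(X,A\cup B;\xi\oplus\eta).$$
They commute with pullback and with embeddings of bundles. They are associative and commutative with respect to the canonical isometries between iterated sums, and the identity of $S^0$ is a unit. On homotopy groups, and then on colimits, they therefore induce an associative, unital and graded commutative product. Smashing with a fixed representative of a class in $\pi_*\bfF_\bfS(X;\eta)$ is a map between fibration sequences as in Lemma~\ref{lem:fixed}~(iv). This gives the compatibility with boundary maps and proves (i) $\Rightarrow$ (ii). The isomorphism $\pi^*_G(G/H)\cong\pi^*_H$ of Lemma~\ref{lem:fixed}~(iii) is restriction to the fiber over $1H$, so it is multiplicative.

Now let $\alpha\colon G'\to G$ be a homomorphism of admissible groups and $(X,A)$ a finite proper $G'$-$CW$-pair. Then $G\times_\alpha X$ is a finite proper $G$-$CW$-complex with one cell $G/\alpha(H)\times D^m$ for each cell $G'/H\times D^m$ of $X$. Define $\operatorname{ind}_\alpha$ by pullback along the $\alpha$-equivariant map $x\mapsto[1,x]$. Pullback respects smash products, composition and the fibration sequences of Lemma~\ref{lem:fixed}~(iv). If $\alpha$ is conjugation by $g\in G$, the conjugation axiom requires that $\operatorname{ind}_\alpha$ be induced by the $G$-map $x\mapsto[1,g^{-1}x]$. This holds because $[1,x]=g\cdot[1,g^{-1}x]$, so that the action of $g$ identifies the two pullbacks.

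Suppose finally that $\ker(\alpha)$ acts freely on $X$. Then $\alpha\colon H\to\alpha(H)$ is an isomorphism for every isotropy group $H$ of $X$. By Lemma~\ref{lem:fixed}~(iii), $\operatorname{ind}_\alpha$ is bijective on each cell relative to its boundary. Excision and the Five Lemma show that it is bijective on $(X,A)$.

\subsection{The Failure of Excision for All Other Groups}

\begin{lemma}\label{lem:invisible}
Suppose that $G$ is not admissible. Then there are a finite proper $G$-$CW$-complex $X$, a point $x$ in its $0$-skeleton, a subgroup $H\subseteq G_x$, and a character $\chi\colon H\to S^1$ whose image has prime order $p$, such that $H$ acts trivially on $\xi_x$ for every $G$-vector bundle $\xi$ over $X$.
\end{lemma}
\begin{proof}
By Theorem~\ref{the:lc} there are $X$ and $x'\in X$ for which the compact group $\bigcap_\xi\ker(\xi_{x'})$ is non-trivial. By (B3) it has a non-trivial compact Lie quotient. This quotient contains a subgroup of prime order. Its preimage $H$ has a character $\chi$ as required. By pushing $x'$ repeatedly to the boundary of the cell containing it, we find a path in $X^H$ from $x'$ to a point $x$ of the $0$-skeleton. Now apply (B2).
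\end{proof}

With these data, let $Y$ be obtained from $X$ by attaching $G/H\times[0,1]$ at both ends along $gH\mapsto gx$. We show that the excision map
$$\pi^1_G(Y,X)\to\pi^1_G\bigl(G/H\times([0,1],\{0,1\})\bigr)\cong\pi^0_H$$
is not surjective.

A $G$-vector bundle over $Y$ restricts to one over $X$. So $H$ acts trivially on its fiber over $x$, and by (B2) on all fibers over $\{1H\}\times[0,1]$. Every element in the image is therefore represented by a selfmap $u$ of a sphere with trivial $H$-action. For such a map $\deg(u)=\deg(u^H)$, and both degrees depend only on the class of $u$ in $\pi^0_H$. On the other hand, let $H$ act on $\bbC$ through $\chi$. The $H$-map
$$S^\bbC\to S^\bbC,\qquad z\mapsto z^{p+1},$$
has degree $p+1$ and restricts to the identity of the fixed point set $S^0$. Its class is not in the image. This shows (iii) $\Rightarrow$ (i), and Theorem~\ref{the:main} is proved. \qed

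\subsection{Comparison with the Theories Represented by Spectra}

Let $G$ be a Lie group. We use the stable model structure of \cite[Chapter~1]{DHLPS}. Every orthogonal $G$-spectrum $\bfE$ has a fibrant replacement $\bfE\to\bfR$, which induces isomorphisms on $\pi^H_*$ for all compact $H$. The target is a $G$-$\Omega$-spectrum, which means that
$$\bfR(W)^H\to(\Omega^V\bfR(V\oplus W))^H$$
is a weak equivalence for all compact $H$ and all $H$-representations $V$ and $W$. The $G$-cohomology theory represented by $\bfE$ is then given on proper $G$-$CW$-pairs by the homotopy groups of the spectrum of pointed $G$-maps $X_+/A_+\to\bfR$. In our notation,
$$\bfE^n_G(X,A)=\pi_{-n}\bfF_\bfR(X,A;0).$$

For every $\xi$ the map $\bfF_\bfR(X,A;0)\to\bfF_\bfR(X,A;\xi)$ induces isomorphisms on homotopy groups. Indeed, Lemma~\ref{lem:fixed} and the Five Lemma reduce this to the case of a single cell, where it is the $\Omega$-spectrum property. Hence $\bfR^n_G[X,A]\cong\bfE^n_G(X,A)$, and $\bfE\to\bfR$ induces a natural map
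$$\mu_\bfE\colon\bfE^n_G[X,A]\to\bfE^n_G(X,A).$$
The next result extends the comparison for discrete groups in \cite[Chapter~3]{DHLPS}.

\begin{theorem}[Represented theories in terms of vector bundles]\label{the:represented}
For a Lie group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is admissible;
\item $\mu_\bfE$ is bijective for all $\bfE$, all $n$ and all finite proper $G$-$CW$-pairs;
\item $\mu_\bfS$ is bijective for all $n$ and all finite proper $G$-$CW$-pairs.
\end{enumerate}
\end{theorem}
\begin{proof}
If $G$ is admissible, then $\bfE^*_G[-]\to\bfR^*_G[-]$ is a transformation of $G$-cohomology theories by Lemma~\ref{lem:axioms}. It is bijective on cells by Lemma~\ref{lem:fixed}~(iii), and hence on all finite pairs. So (i) implies (ii), which implies (iii). The represented theory satisfies excision, so (iii) implies (i) by Theorem~\ref{the:main}.
\end{proof}

\subsection{Comparison with Equivariant Topological $K$-Theory}

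In this subsection groups and spaces are second countable. For a proper cocompact $G$-space $X$ and a closed invariant subspace $A$, Emerson and Meyer~\cite{EM1} study the natural map
\begin{equation}\label{eq:K}
VK^*_G(X,A)\to RK^*_G(X,A).
\end{equation}
The source is defined by finite-dimensional complex $G$-vector bundles. The target is representable equivariant $K$-theory. It satisfies excision, and for $A=\emptyset$ it is Phillips' group $K_*(C_0(X)\rtimes G)$. They prove that \eqref{eq:K} is bijective if, for each $x\in X$, each irreducible representation of $G_x$ occurs in the fiber of some $G$-vector bundle over $X$.

\begin{theorem}[Equivariant $K$-theory in terms of vector bundles]\label{the:K}
The map \eqref{eq:K} is bijective for all proper cocompact $G$-spaces $X$ and all closed invariant subspaces $A$ if and only if $G$ is admissible.
\end{theorem}
\begin{proof}
If $G$ is admissible, the hypothesis of Emerson and Meyer follows from Theorem~\ref{the:lc} and Lemma~\ref{lem:summand}~(ii) by complexification.

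Suppose that $G$ is not admissible, and take $X$, $x$, $H$ and $\chi$ from Lemma~\ref{lem:invisible}. Form $Y$ by attaching $G/H\times S^2$ to $X$ along the map $G/H\times\{*\}\to X$ given by $x$. If \eqref{eq:K} were always bijective, then
$$VK^0_G(Y,X)\to VK^0_G(G/H\times(S^2,*))$$
would be surjective. Then, with $\gamma$ the Hopf bundle, the element
$$\chi\otimes([\gamma]-1)\in R_\bbC(H)\otimes K^0(S^2)=VK^0_G(G/H\times S^2)$$
would be a difference of bundles pulled back from $Y$. This is impossible, since $H$ acts trivially on such bundles over $\{1H\}\times S^2$.
\end{proof}

\section{Some Examples}
\label{sec:examples}

\begin{example}[Discrete and almost connected groups]
Discrete groups are admissible, since $G^0$ is trivial. A Lie group with finitely many components is rationally split, as one can take $G_1=G^0$. An open subgroup of an almost connected group is almost connected, and so is an inverse limit of such Lie groups~\cite{MZ}. Hence almost connected groups are admissible. By Theorem~\ref{the:lc} and Lemma~\ref{lem:permanence}~(i), admissibility passes to closed subgroups.
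\end{example}

\begin{example}[Lie groups without central circles]
Let $G$ be a Lie group such that the center of $G^0$ contains no circle. For instance, $G^0$ may be semisimple or simply connected, with no condition on $\pi_0(G)$ or on the extension. Then $G$ is admissible. To see this we may assume that $G$ is compactly generated. Consider the bundle $\xi=X\times\mathfrak g$ given by the adjoint representation. The identity component of the compact group $\ker(\xi_x)$ is a torus in the center of $G^0$, and so is trivial. Thus condition (ii) of Theorem~\ref{the:lie} holds.
\end{example}

\begin{example}[Totally disconnected groups]
The Lie quotients of a totally disconnected group are discrete. So such a group is admissible if and only if each compactly generated open subgroup has arbitrarily small compact open normal subgroups. Thus the prodiscreteness hypothesis of Sauer~\cite{Sa}, imposed on the compactly generated open subgroups, is necessary as well as sufficient. For example, $SL_n(\bbQ_p)$ with $n\ge2$ is compactly generated and has no compact open normal subgroup, so $\pi^1_G$ violates excision for this group.
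\end{example}

\begin{example}[Infinite monodromy]\label{exa:monodromy}
Let $G=T^r\rtimes_A\bbZ$ for $A\in GL_r(\bbZ)$. Then $k_\bbQ(G)=0$, because $\bbZ$ has cohomological dimension one. By Remark~\ref{rem:kinv}, $G$ is admissible if and only if $A$ has finite order. The counterexample to excision in \cite[Section~5]{LO} is of this type.
\end{example}

\begin{example}[Trivial monodromy and non-trivial $k$-invariant]\label{exa:nilpotent}
Let $\Lambda$ be $\bbZ\times\bbZ\times\bbR$ with the multiplication
$$(a,b,t)\cdot(a',b',t')=(a+a',\,b+b',\,t+t'+ab').$$
It has the character $\phi(a,b,t)=\exp(2\pi it)$. Put
$$G=(S^1\times\Lambda)\rtimes_\theta\bbZ,\qquad\theta(w,l)=(w\phi(l),l).$$
This is a two-dimensional nilpotent Lie group with $G^0=S^1\times\bbR$ and $\pi_0(G)=\bbZ^3$. All compact subgroups lie in the central circle $S^1$. In particular $\pi_0(G)$ acts trivially on $\pi_1(G)$.

The projection $\Lambda\to\bbZ^2$ is a homotopy equivalence, so $B\Lambda\simeq T^2$. The circle bundle over $B\Lambda$ associated to $\phi$ has total space $B\ker(\phi)$, and $\ker(\phi)$ is the non-abelian integral Heisenberg group. Hence $c=c_1(\phi)$ is non-zero in $H^2(B\Lambda;\bbZ)\cong\bbZ$. If $u$ is the Chern class of the projection to $S^1$, then $u$ and $c$ form a basis of $H^2(B(S^1\times\Lambda);\bbQ)$, and
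$$\theta^*u=u+c,\qquad\theta^*c=c.$$
A class coming from $BG$ is $\theta$-invariant. So it is a multiple of $c$ and restricts to zero on $BS^1\simeq BG^0$. By Remark~\ref{rem:kinv} we get $k_\bbQ(G)\neq0$, and $G$ is not admissible.

It is known that $S^1$-gerbes can fail to have faithful vector bundles, see \cite[Section~2]{To} and \cite[Remark~1.7]{Pa}. This example shows that the same obstruction arises for proper actions of Lie groups.
\end{example}

\end{document}
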